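\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\chain}[1]{\{#1_n\}_{n\geq0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Short Fourier proofs of the recurrence criteria\\
for two cases of stable-like Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of Sandri\'c's two recurrence criteria
for Markov chains on the real line with symmetric heavy-tailed jumps.

When the jumps are $\alpha$-stable to the left of the origin and
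$\beta$-stable to the right, recurrence is equivalent to
$\alpha+\beta\geq2$. When the jump law is a periodic function of the
position and $\alpha_0$ is its smallest tail index, recurrence is equivalent
to $\alpha_0\geq1$.

In each case we compare the Green function with a measure whose Fourier
transform stays in a sector of the right half-plane. One integral then
decides recurrence, transience and the critical case together.
\end{abstract}

\section{Introduction}

Consider a random walk whose jumps have the symmetric $\alpha$-stable
(S$\alpha$S) law, with characteristic function
$\exp(-\gamma|\theta|^{\alpha})$. It is recurrent exactly when
$\alpha\geq1$. The reason, going back to Chung and Fuchs \cite{CF}, is that
the expected time spent near the origin is a Fourier integral whose integrand
behaves like $|\theta|^{-\alpha}$ near zero. We show that a computation of
the same kind works for two families of chains in which the index depends on
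the position.

Given symmetric probability densities $\{f_x\}_{x\in\R}$, consider the
transition kernel
\[
p(x,dy):=f_x(y-x)\,dy .
\]
The corresponding chain is called \emph{stable-like} if every $f_x$ has
power tails with an index in $(0,2)$. The two cases studied in \cite{San} are
the following.
\begin{enumerate}
\item[(i)] The chain $\chain{X^{(\alpha,\beta)}}$. Here
$\alpha,\beta\in(0,2)$ and $\gamma,\delta>0$ are fixed, and the
characteristic function of $f_x$ is $\exp(-\gamma|\theta|^{\alpha})$ for
$x<0$ and $\exp(-\delta|\theta|^{\beta})$ for $x\geq0$.
\item[(ii)] The periodic chain $\chain{X^{p}}$. Here $x\mapsto f_x$ has
period $\tau>0$, and there are Borel functions $\alpha:\R\to(0,2)$ and
$c:\R\to(0,\infty)$ such that:
\begin{description}
\item[(PC1)] $f_x(y)$ is positive and jointly continuous in $(x,y)$;
\item[(PC2)] for each $x$, $f_x(y)|y|^{\alpha(x)+1}/c(x)\to1$ as
$|y|\to\infty$;
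\item[(PC3)] this convergence is uniform in $x\in[0,\tau]$;
\item[(PC4)] $c$ is bounded away from zero on $[0,\tau]$.
\end{description}
Since $f_x$ determines $\alpha(x)$ and $c(x)$, these functions are also
$\tau$-periodic. We put $\alpha_0:=\inf_{x\in\R}\alpha(x)$.
\end{enumerate}
We prove both main theorems of \cite{San}.

\begin{theorem}\label{tm1}
The condition $\alpha+\beta\geq2$ is necessary and sufficient for the
recurrence of $\chain{X^{(\alpha,\beta)}}$.
\end{theorem}

\begin{theorem}\label{tm2}
Suppose that $A:=\{x:\alpha(x)=\alpha_0\}$ has positive Lebesgue measure.
Then the condition $\alpha_0\geq1$ is necessary and sufficient for the
recurrence of $\chain{X^{p}}$.
\end{theorem}

In \cite{San} these statements are transferred, by weak convergence in the
Skorohod space, from continuous-time results, following B\"ottcher \cite{Bot}
and Franke \cite{Fra}. The chain in (i) is also an instance of the
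oscillating random walk of Kemperman \cite{Kem}, who treated it by a
Wiener--Hopf method and gave, on the integers, a recurrence criterion in terms
of renewal sequences. Br\'emont \cite{Bre} simplified that work and emphasized
that the problem concerns an inner product of two Wiener--Hopf factors.
Rogozin and Foss \cite{RF} classified integer-valued walks attracted to stable
laws, away from the critical line. Menshikov, Petritis and Wade \cite{MPW}
proved a more general result than Theorem~\ref{tm1} with Lyapunov functions.
There the case $\alpha+\beta=2$ needs a separate analysis and a rate in the
tail asymptotics. The chain in (ii) is a Markov random walk driven by its
position modulo $\tau$. For countable driving chains, a Fourier criterion
under a sector condition was obtained in \cite{CLOR} by spectral perturbation.

Our strategy is as follows. For Theorem~\ref{tm1} we factorize the resolvent
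equation, which is Kemperman's idea. This replaces the Green function by a
positive measure whose Fourier transform has an explicit modulus. The main
point is that the argument of this transform is at most
$\pi\max\{\alpha,\beta\}/4<\pi/2$ in absolute value, so it has no influence
on convergence. We read this bound off the classical formula for a
Wiener--Hopf factor as a Cauchy integral (Baxter and Donsker \cite{BD}; in
engineering, Bode's gain--phase relation). That formula has been combined with
monotonicity of the exponent before, for instance in \cite{KMR}. For
Theorem~\ref{tm2} we use the splitting device of Athreya and Ney \cite{AN} and
Nummelin \cite{Num} to embed an ordinary random walk in the chain. A
telescoping sum bounds its characteristic function from one side, and a single
large jump bounds it from the other. Everything we need from these methods is
proved below. No scaling limits, ladder variables, renewal theorems or
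Lyapunov functions are used.

Section 2 contains three lemmas, and Sections 3 and 4 contain the proofs of
the two theorems. The closing remark of Section 4 and Section 5 are
by-products: the hypothesis on $A$ can be removed, and the periodic criterion
also holds on $\ZZ$.

We use the following notation. Lebesgue measure is $\lambda$, the interval
$[-\frac12,\frac12)$ is $I$, and $m$ is the uniform distribution on $I$. For a
finite signed measure $\sigma$, let $|\sigma|$ be its total variation measure
and $\widehat\sigma(\theta):=\int e^{i\theta x}\sigma(dx)$. Thus
$\widehat m(\theta)=\sin(\theta/2)/(\theta/2)$. We write $\sigma^{-}$ and
$\sigma^{+}$ for the \emph{restrictions} of $\sigma$ to $(-\infty,0)$ and
$[0,\infty)$. We put $e^{\sigma}:=\sum_{k\geq0}\sigma^{*k}/k!$, where
$\sigma^{*0}=\delta_0$ is the unit mass at the origin. The Fourier transform
of $e^{\sigma}$ is $\exp\widehat\sigma$, and
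$e^{\sigma}*e^{\rho}=e^{\sigma+\rho}$. The letter $C$ denotes positive
constants that may change from line to line, and $u\asymp v$ means
$C^{-1}v\leq u\leq Cv$. These constants never depend on $\theta$ or on the
discount factor $r$ introduced below.

\section{Preliminary and auxiliary results}

Both chains have positive transition densities, so Lebesgue measure is a
maximal irreducibility measure for them. The definition of recurrence in
\cite{MT,San} therefore reads as follows.

\begin{definition}
Let $U(x,B):=\sum_{n\geq0}p^{n}(x,B)$. The chain is \emph{recurrent} if
$U(x,B)=\infty$ for every $x\in\R$ and every Borel set $B$ with
$\lambda(B)>0$.
\end{definition}

An irreducible chain that is not recurrent is transient
\cite[Chapter 8]{MT}, so the theorems are also transience criteria. We first
reduce recurrence to the finiteness of one number.

\begin{lemma}\label{l:green}
Each of the two chains is recurrent if and only if
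\[
\mathcal G:=\int_I U(x,I)\,dx=\infty .
\]
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, let $x\in\R$ and $\lambda(B)>0$. Counting only
paths that enter $I$ on their first step and leave from $I$ on their last, we
get
\[
U(x,B)\geq\sum_{n\geq0}\int_I p(x,dy)\int_I p^{n}(y,dz)\,p(z,B)
\geq\Big(\inf_{y\in I}f_x(y-x)\Big)\,\mathcal G\,
\Big(\inf_{z\in I}p(z,B)\Big).
\]
Both infima are positive, because $f_x(y)$ is bounded away from zero on
bounded subsets of $\R^{2}$. This follows from (PC1) in case (ii), and from
the continuity and positivity of symmetric stable densities in case (i).
\end{proof}

Next, let $\mu$ be the S$\alpha$S law with
$\widehat\mu(\theta)=\exp(-\gamma|\theta|^{\alpha})$, and let $r\in(0,1)$.
Define
\begin{equation}\label{e:nu}
a(\theta):=1-re^{-\gamma|\theta|^{\alpha}},\qquad
\nu:=\sum_{n\geq1}\frac{r^{n}}{n}\,\mu^{*n}.
\end{equation}
The measure $\nu$ is finite, symmetric and has no atoms. Moreover
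$\widehat\nu=-\log a$, and hence $e^{-\nu}=\delta_0-r\mu$.

\begin{lemma}\label{l:phase}
\begin{enumerate}
\item[(i)] $\nu(I)$ is bounded uniformly in $r$.
\item[(ii)] For every $\theta>0$,
\[
\widehat{\nu^{+}}(\theta)=-\tfrac12\log a(\theta)+i\omega(\theta),
\qquad\text{where}\quad 0\leq\omega(\theta)\leq\frac{\pi\alpha}{4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Fourier inversion the density of $\mu^{*n}$ is at most
$Cn^{-1/\alpha}$, and $\sum_n n^{-1-1/\alpha}<\infty$.

(ii) The function $s\mapsto1-re^{-\gamma s}$ is positive, increasing and
concave on $[0,\infty)$. Hence $a(t)$ increases and $a(t)/t^{\alpha}$
decreases for $t>0$. So $a(u\theta)/a(\theta)$ lies between $1$ and
$u^{\alpha}$ for all $u>0$, which gives
\begin{equation}\label{e:mono}
0\leq\frac{\log\big(a(u\theta)/a(\theta)\big)}{u^{2}-1}
\leq\alpha\,\frac{\log u}{u^{2}-1}\qquad(u\neq1).
\end{equation}
The integral of the right-hand side over $(0,\infty)$ is
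$2\alpha\sum_{k\geq0}(2k+1)^{-2}=\alpha\pi^{2}/4$.

For $\re z>0$ we have the Cauchy kernel formula
\[
\frac12\,e^{-z|x|}=\frac1\pi\int_0^{\infty}\frac{z\cos(tx)}{z^{2}+t^{2}}\,dt .
\]
Integrate it against $\nu$, and add $\log a(\theta)$ times the same formula at
$x=0$. This yields
\[
\int_0^{\infty}e^{-zx}\,\nu(dx)+\frac12\log a(\theta)
=-\frac1\pi\int_0^{\infty}\frac{z}{z^{2}+t^{2}}
\log\frac{a(t)}{a(\theta)}\,dt .
\]
Take $z=s-i\theta$ and let $s\downarrow0$. Since
$|z^{2}+t^{2}|=|z+it|\,|z-it|\geq|t^{2}-\theta^{2}|$, the bound
\eqref{e:mono} justifies dominated convergence. With $t=u\theta$ we obtain
\[
\widehat{\nu^{+}}(\theta)+\frac12\log a(\theta)
=\frac i\pi\int_0^{\infty}
\frac{\log\big(a(u\theta)/a(\theta)\big)}{u^{2}-1}\,du ,
\]
and the claim follows from \eqref{e:mono}.
\end{proof}

The last lemma is a special case of the Chung--Fuchs test.

\begin{lemma}\label{l:walk}
Let $\{Z_j\}_{j\geq0}$ be a random walk on $\ZZ$ with $Z_0=0$, let $\varphi$
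be the characteristic function of $Z_1$, and let $\kappa\in(0,2)$. Assume that
\begin{enumerate}
\item[(a)] $|1-\varphi(\theta)|\leq C\theta^{\kappa}$ for
$0\leq\theta\leq\pi$;
\item[(b)] $\PP(Z_1=k)\geq C^{-1}k^{-\kappa-1}$ for all large positive $k$.
\end{enumerate}
Then $\sum_j\PP(Z_j=0)=\infty$ if and only if $\kappa\geq1$.
\end{lemma}

\begin{proof}
For small $\theta>0$, (b) gives
\begin{equation}\label{e:re}
\re(1-\varphi(\theta))\geq(1-\cos1)
\sum_{1/\theta\leq k\leq2/\theta}\PP(Z_1=k)\geq C^{-1}\theta^{\kappa}.
\end{equation}
The left-hand side is continuous, and it has no zero in $(0,\pi]$ because the
law of $Z_1$ charges two consecutive integers. So
$\re(1-\varphi(\theta))\geq C^{-1}\theta^{\kappa}$ on all of $[0,\pi]$.

Let $r\in[\frac12,1)$. As $1-r\varphi=(1-r)+r(1-\varphi)$, this bound and (a)
show that both $\re(1-r\varphi)$ and $|1-r\varphi|$ are
$\asymp1-r+\theta^{\kappa}$. Therefore
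\[
\sum_{j\geq0}r^{j}\,\PP(Z_j=0)
=\frac1\pi\int_0^{\pi}
\frac{\re(1-r\varphi(\theta))}{|1-r\varphi(\theta)|^{2}}\,d\theta
\asymp\int_0^{\pi}\frac{d\theta}{1-r+\theta^{\kappa}} .
\]
Now let $r\uparrow1$.
\end{proof}

\section{Proof of Theorem 1.1}

Fix $r\in(0,1)$. Let $\mu_1,a_1,\nu_1,\omega_1$ be the objects of
\eqref{e:nu} and Lemma~\ref{l:phase} for the parameters $(\alpha,\gamma)$, and
let $\mu_2,a_2,\nu_2,\omega_2$ be those for $(\beta,\delta)$. Define the
finite positive measures
\[
G:=\sum_{n\geq0}r^{n}\int_I p^{n}(x,\cdot)\,dx,\qquad
W:=e^{\nu_1^{+}+\nu_2^{-}},\qquad M:=m*W .
\]
Note that $G(I)\uparrow\mathcal G$ as $r\uparrow1$. We compare $G(I)$ with
$M(I)$, and then compute $M(I)$.

\begin{proof}[Proof of Theorem \ref{tm1}]
The Markov property gives $G=m+r\mu_1*G^{-}+r\mu_2*G^{+}$, that is,
\[
e^{-\nu_1}*G^{-}+e^{-\nu_2}*G^{+}=m .
\]
Convolve with $W$ and put $\sigma:=\nu_1-\nu_2$. Then
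\[
e^{-\sigma^{-}}*G^{-}+e^{\sigma^{+}}*G^{+}=M .
\]
The first term is carried by $(-\infty,0)$ and the second by $[0,\infty)$.
Hence
\begin{equation}\label{e:split}
M^{\pm}=e^{\pm\sigma^{\pm}}*G^{\pm}
\qquad\text{and}\qquad
G^{\pm}=e^{\mp\sigma^{\pm}}*M^{\pm}.
\end{equation}
If numbers from the same half-line have their sum in $I$, then each of them is
in $I$. So \eqref{e:split} implies
\[
M^{\pm}(I)\leq e^{|\sigma|(I)}\,G^{\pm}(I)
\qquad\text{and}\qquad
G^{\pm}(I)\leq e^{|\sigma|(I)}\,M^{\pm}(I).
\]
By Lemma~\ref{l:phase}(i), $|\sigma|(I)\leq\nu_1(I)+\nu_2(I)\leq C$. Thus
$G(I)\asymp M(I)$.

The function $x\mapsto m(I-x)=\max\{1-|x|,0\}$ has the integrable Fourier
transform $\widehat m^{2}$. Therefore
\[
M(I)=\int_{\R}m(I-x)\,W(dx)
=\frac1\pi\int_0^{\infty}\widehat m(\theta)^{2}\,
\re\widehat W(\theta)\,d\theta .
\]
By symmetry, the transform of $\nu_2^{-}$ is the complex conjugate of that of
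$\nu_2^{+}$. Lemma~\ref{l:phase}(ii) now gives, for $\theta>0$,
\[
\widehat W(\theta)
=\frac{e^{i(\omega_1(\theta)-\omega_2(\theta))}}
{\sqrt{a_1(\theta)a_2(\theta)}},
\qquad
|\omega_1(\theta)-\omega_2(\theta)|
\leq\frac\pi4\max\{\alpha,\beta\}<\frac\pi2 .
\]
Hence $\re\widehat W\asymp(a_1a_2)^{-1/2}$. Letting $r\uparrow1$ and using
monotone convergence, we arrive at
\[
\mathcal G\asymp\int_0^{\infty}
\frac{\widehat m(\theta)^{2}\,d\theta}
{\sqrt{(1-e^{-\gamma\theta^{\alpha}})(1-e^{-\delta\theta^{\beta}})}} .
\]
The integrand is $O(\theta^{-2})$ at infinity and is asymptotic to
$(\gamma\delta)^{-1/2}\theta^{-(\alpha+\beta)/2}$ at zero. So
$\mathcal G=\infty$ if and only if $\alpha+\beta\geq2$, and
Lemma~\ref{l:green} completes the proof.
\end{proof}

\section{Proof of Theorem 1.2}

Dividing the chain by $\tau$ preserves the hypotheses and the value of
$\alpha_0$, so we take $\tau=1$. We write $X_n$ for $X_n^{p}$. By (PC3) and
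periodicity there is $y_0\geq1$ such that
\begin{equation}\label{e:tail}
\tfrac12c(x)|y|^{-\alpha(x)-1}\leq f_x(y)\leq2c(x)|y|^{-\alpha(x)-1}
\qquad(x\in\R,\ |y|\geq y_0).
\end{equation}
In particular $c(x)\leq2y_0^{3}f_x(y_0)$, so $c$ is bounded by (PC1). Also
$\alpha_0\in(0,2)$, since this value is attained. By the symmetry of $f_x$, we
have for all $x\in\R$ and $0\leq\theta\leq\pi$
\begin{equation}\label{e:onestep}
0\leq1-\widehat{f_x}(\theta)=\int_{\R}(1-\cos\theta y)f_x(y)\,dy
\leq\theta^{2}y_0^{2}+C\int_{\R}\frac{1-\cos\theta y}{|y|^{\alpha_0+1}}\,dy
\leq C\theta^{\alpha_0}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{tm2}]
Let $[x]$ be the integer with $x\in[x]+I$, and let $m_k$ be the uniform
distribution on $k+I$. By (PC1) and periodicity, the number
$\varepsilon:=\min\{f_x(y):x\in\R,\ |y|\leq1\}$ lies in $(0,\frac12]$. Hence
\[
p(x,\cdot)=\varepsilon\,m_{[x]}+(1-\varepsilon)\,q(x,\cdot)
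\]
for a Markov kernel $q$ that commutes with integer translations. Start the
chain from the distribution $m$, and generate each step by tossing an
independent coin with probability $\varepsilon$ of heads. On heads draw
$X_{n+1}$ from $m_{[X_n]}$, and on tails draw it from $q(X_n,\cdot)$.

Let $T=T_1<T_2<\cdots$ be the times $n\geq1$ at which $X_n$ is produced by a
head. Put $Z_0:=0$ and $Z_j:=[X_{T_j}]$. Given $Z_1,\dots,Z_j$, the point
$X_{T_j}$ is uniform on $Z_j+I$. By translation invariance,
$\{Z_j\}_{j\geq0}$ is therefore a random walk on $\ZZ$. Moreover,
\[
\sum_{j\geq1}\PP(Z_j=0)
=\sum_{n\geq0}\PP(X_n\in I,\ \text{toss $n+1$ is a head})
=\varepsilon\,\mathcal G .
\]
By Lemma~\ref{l:green}, it remains to verify (a) and (b) of
Lemma~\ref{l:walk} with $\kappa=\alpha_0$.

For (a), note that $\EE e^{i\theta X_0}=\widehat m(\theta)$ and
$\EE e^{i\theta X_T}=\widehat m(\theta)\varphi(\theta)$. Write
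\[
e^{i\theta X_0}-e^{i\theta X_T}
=\sum_{n\geq0}1_{\{T>n\}}\big(e^{i\theta X_n}-e^{i\theta X_{n+1}}\big).
\]
Condition the $n$-th term on $X_0,\dots,X_n$ and the first $n$ tosses. These
determine the event $\{T>n\}$, and given them $X_{n+1}$ has law
$p(X_n,\cdot)$. Since $\EE T=1/\varepsilon<\infty$, we may sum over $n$ to get
\begin{equation}\label{e:tele}
\widehat m(\theta)\,(1-\varphi(\theta))
=\EE\sum_{n<T}e^{i\theta X_n}\big(1-\widehat{f_{X_n}}(\theta)\big).
\end{equation}
As $\widehat m\geq2/\pi$ on $[0,\pi]$, (a) follows from \eqref{e:onestep}.

For (b), let $k\geq y_0+1$. If $X_1\in k+I$, the first toss was a tail. If in
addition the second toss is a head, then $Z_1=k$. So by \eqref{e:tail},
\[
\PP(Z_1=k)\geq\varepsilon\int_{A\cap I}p(x,k+I)\,dx
\geq\frac{\varepsilon}{2}\,(k+1)^{-\alpha_0-1}\int_{A\cap I}c(x)\,dx .
\]
The last integral is positive, because $A$ is periodic and $\lambda(A)>0$.
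This proves (b), and with it the theorem.
\end{proof}

\begin{remark}
Condition (PC4) was not used, and the hypothesis $\lambda(A)>0$ can be dropped
as well. Indeed, by (PC3), $\log_2\big(f_x(y)/f_x(2y)\big)\to\alpha(x)+1$
uniformly in $x$ as $y\to\infty$. So $\alpha$ is continuous and attains
$\alpha_0$, and \eqref{e:onestep} and \eqref{e:tele} remain valid.

If $\alpha_0<1$, choose $\kappa\in(\alpha_0,1)$ and use the nonempty open set
$\{\alpha<\kappa\}$ in place of $A$. This gives (b), hence \eqref{e:re}, for
this $\kappa$. Since $\re w/|w|^{2}\leq1/\re w$ when $\re w>0$, the integral
in the proof of Lemma~\ref{l:walk} stays bounded, and $\mathcal G<\infty$.

If $\alpha_0\geq1$ and $\lambda(A)=0$, then $\alpha(X_n)>1$ almost surely,
because $X_n$ has a density. The computation \eqref{e:onestep}, with
$\alpha(x)$ in place of $\alpha_0$, shows that
$1-\widehat{f_{X_n}}(\theta)=o(\theta)$ almost surely. Dominated convergence
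in \eqref{e:tele} gives $1-\varphi(\theta)=o(\theta)$, so $Z_j/j\to0$ in
probability. By the theorem of Chung and Ornstein \cite{CO}, every
one-dimensional random walk with this property is recurrent. Thus
$\mathcal G=\infty$.
\end{remark}

\section{Discrete state case}

For periodic chains on $\ZZ$, the arXiv version of \cite{San} obtains
transience when the smallest index is below $1$, and leaves recurrence at
index $1$ open (Section 5.2 there). The argument of Section 4 gives the full
criterion.

\begin{theorem}
Let $\{f_i\}_{i\in\ZZ}$ be symmetric probability functions on $\ZZ$ with
$f_{i+N}=f_i$ for some $N\geq1$. Suppose that
$f_i(j)\sim c(i)|j|^{-\alpha(i)-1}$ as $|j|\to\infty$, with $c(i)>0$ and
$\alpha(i)\in(0,2)$. Then the chain with transition probabilities $f_i(j-i)$
is recurrent if and only if $\alpha_0:=\min_i\alpha(i)\geq1$.
\end{theorem}

\begin{proof}
Long jumps have positive probability, so the chain $\chain{X}$ is irreducible.
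After a translation we may assume $\alpha(0)=\alpha_0$. Let $X_0=0$, and let
$T=T_1<T_2<\cdots$ be the return times to $N\ZZ$. The probability of entering
$N\ZZ$ in one step is bounded below, so $\EE T<\infty$. The sequence
$Z_j:=X_{T_j}/N$ is a random walk that returns to $0$ as often as the chain
does. As in \eqref{e:tele},
\[
1-\varphi(\theta)
=\EE\sum_{n<T}e^{i\theta X_n/N}\big(1-\widehat{f_{X_n}}(\theta/N)\big).
\]
For $0\leq\theta\leq\pi$ we have
$1-\widehat{f_i}(\theta)\leq
C\sum_{j\geq1}\min\{1,\theta^{2}j^{2}\}\,j^{-\alpha_0-1}
\leq C\theta^{\alpha_0}$.
This gives (a) with $\kappa=\alpha_0$, and $\PP(Z_1=k)\geq f_0(Nk)$ gives (b).
Lemma~\ref{l:walk} applies.
\end{proof}

\end{document}
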